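\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\dd}{\boldsymbol{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\cG}{\mathscr{G}_{\dd}}
\newcommand{\cC}{\mathscr{C}_{\dd}}
\newcommand{\cS}{\mathscr{S}_{\dd}}
\newcommand{\conn}{^{\mathrm{conn}}}
\newcommand{\simple}{\mathrm{simple}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\title[Sharp counts of connected graphs with given degrees]{Sharp asymptotics for the number of connected graphs\\ with a fixed degree sequence}
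\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We count connected graphs with a fixed degree sequence up to a factor $1+o(1)$. Bell, Donderwinkel and van der Hofstad found the exponential order of this number when the degrees have a limiting distribution with mean above two. For the configuration model with $n$ vertices and $m>n$ edges, we give an explicit formula for the probability of connectivity that is accurate to a factor $\exp(O((m-n)^{-1/2}))$ for {\em every} degree sequence. For simple graphs, we obtain an explicit asymptotic formula when $m-n\to\infty$ and the degrees have bounded second moment, and also for some power laws with infinite variance. In the full setting of Bell et al., we obtain a sharp formula in terms of counts of graphs that need not be connected. The proof weights each graph by its number of {\em orientations with all in-degrees odd}, which removes tree components exactly.
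\end{abstract}
\maketitle

\section{Introduction and results}

Asymptotic formulas are known for the number of connected graphs with $n$ vertices and $m$ edges \cite{BCM,HS,PW,Wri}, and for the number of sparse graphs with given degrees \cite{BC,Bol,GW,Jan,McK,MW}. When both constraints are imposed, sharp results have been available at two extremes. If there are $O(\sqrt n)$ vertices of degree one, then a positive proportion of the graphs can be connected, and Federico and van der Hofstad \cite{FH} found this proportion; see also \cite{ARY,GO}. If $m-n$ is fixed, then Bhamidi and Sen \cite{BS} expressed the count through the area under a Brownian excursion.

In between, Bell, Donderwinkel and van der Hofstad \cite{BDH} recently determined the count up to a factor $\e^{o(n)}$, with a rate function due to Bhamidi, Budhiraja, Dupuis and Wu \cite{BBDW}. They asked for the lower-order terms, suggesting bounded degrees as a first case. In this paper, we find these terms. We also allow $m-n$ to tend to infinity arbitrarily slowly, and we do not require a limiting degree distribution.

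\subsection{Model and results}
We first fix the notation and then state our three theorems.

\head{Model and assumptions.}
Let $\dd=(d_1,\dots,d_n)$ be positive integers with sum $2m$ and maximum $\Delta$, of which $n_j$ equal $j$. Throughout, the {\em excess} $k=m-n$ is at least $1$. Let $\cG$ be the set of simple graphs on $[n]$ with degrees $\dd$. Let $\cC$ be the set of {\em configurations}, i.e., pairings of the $2m$ half-edges, and let $\cS$ be the set of simple configurations. The superscript `conn' selects the connected elements. Recall that $|\cC|=(2m-1)!!$, and that each simple graph arises from $\prod_i d_i!$ configurations. Constants $c,C>0$ and implicit constants are absolute unless stated otherwise. We write $(x)_2=x(x-1)$, and $0^0=1$.

Let $J(\dd)$ be the largest total degree of a set of at most $\Delta$ vertices. For simple graphs, we assume the following:

\begin{condition}[Growing excess and sparsity]\label{c:main}
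As $n\to\infty$, we have $k\to\infty$ and $J(\dd)=o(m)$.
\end{condition}

\begin{condition}[The setting of \cite{BDH}]\label{c:bdh}
There is a probability distribution $(p_j)_{j\ge1}$ with $p_1>0$ such that $n_j/n\to p_j$ for all $j$, and $2m/n\to\sum_j jp_j\in(2,\infty)$.
\end{condition}

Under Condition \ref{c:bdh}, any $o(n)$ vertices have total degree $o(n)$. Hence $\Delta=o(n)$ and $J(\dd)=o(n)$, so Condition \ref{c:bdh} implies Condition \ref{c:main}.

\head{Connectivity of the configuration model.}
Let $\beta$ be the unique solution in $[0,1)$ of
\begin{equation}\label{e:beta}
\sum_{i=1}^n d_i\,\frac{\beta-\beta^{d_i-1}}{1-\beta^{d_i}}=0
\end{equation}
(see Lemma \ref{l:heads}), and put
\[
w=\frac{1-\beta}{1+\beta},\qquad L=\frac{2m}{1-\beta^2},\qquad
K_n=m\log(1-\beta^2)-\sum_i\log(1-\beta^{d_i}).
\]
Then \eqref{e:beta} gives $\sum_i d_i/(1-\beta^{d_i})=L$. Thus $\beta$ and $K_n/n$ are the fixed point and the rate function of \cite{BDH,BBDW}, evaluated at the empirical degree distribution. In this notation, \cite[Theorem 1.3]{BDH} states that $|\cG\conn|=\e^{-K_n+o(n)}|\cG|$ under Condition \ref{c:bdh}. Next, define
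\[
\nu_i=\frac{(d_i)_2}{L(1-\beta^{d_i})},\qquad \lambda_i=\nu_i\beta^{d_i-2},\qquad \lambda=\sum_i\lambda_i,
\]
where $\lambda_i=0$ if $d_i=1$. Finally, let
\begin{gather}
\sigma^2=\frac{1-\beta^2}{4}\sum_{i\colon d_i\ge3}d_i\,\frac{1-\beta^{2d_i-2}-(d_i-1)(1-\beta^2)\beta^{d_i-2}}{(1-\beta^{d_i})^2},\label{e:sigma}\\
\Phi(\dd)=(1-\lambda)\sqrt{\frac{m}{2\sigma^2}}\;\frac{\prod_i(1-\beta^{d_i})}{(1-\beta^2)^m}
=(1-\lambda)\sqrt{\frac{m}{2\sigma^2}}\;\e^{-K_n}.\nonumber
\end{gather}
We will see that $0\le\lambda<1$ and $\sigma^2\asymp k$.

\begin{theorem}[Connectivity of the configuration model]\label{t:cm}
For every degree sequence with $k\ge1$,
\[
|\cC\conn|/|\cC|=\Phi(\dd)\,\e^{O(k^{-1/2})}.
\]
\end{theorem}

For example, if $n_1=0$, then $\beta=0$ and $\Phi(\dd)=\sqrt{1-n_2/m}$, in agreement with \cite{FH}.

\head{The number of connected graphs with prescribed degrees.}
Let $\phi(y)=\sqrt y-\log(1+\sqrt y)$, and set
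\[
\Lambda=\frac12\sum_i\nu_i+\sum_{i<j}\phi(\nu_i\nu_j).
\]
Define $\Lambda_0$ in the same way from $\nu_i^0=(d_i)_2/(2m)$. Our error term is
\[
\xi=\sum_i d_i\eta_i^2,\qquad\text{where}\qquad \eta_i=\frac1m\sum_j d_j\min\{1,d_id_j/m\}.
\]

\begin{theorem}[Asymptotic number of connected graphs]\label{t:main}
Under Condition \ref{c:main},
\[
|\cG\conn|=\frac{(2m-1)!!}{\prod_i d_i!}\,\Phi(\dd)\exp\Big(\frac\lambda2+\frac{\lambda^2}4-\Lambda+O(\xi+\sqrt\xi)+o(1)\Big).
\]
Moreover, $|\cG\conn|/|\cG|$ is given by the same expression with $(2m-1)!!/\prod_i d_i!$ replaced by $\e^{\Lambda_0}$.
\end{theorem}

\begin{remark}[When the formula is sharp]\label{r:xi}
If $\xi\to0$, then $J(\dd)=o(m)$ by \eqref{e:etaJ} below. So the formula holds up to a factor $1+o(1)$ whenever $k\to\infty$ and $\xi\to0$. Since $\xi\le m^{-4}(\sum_i d_i^2)^2\sum_i d_i^3$, we have $\xi\to0$ if $\Delta=o(m^{1/4})$, or if $\sum_i d_i^2=o(m^{8/7})$, or if $n_j=O(nj^{-\tau})$ for some $\tau>5/2$. If only $\sum_{l\ge j}n_l=O(nj^{1-\tau})$ with $\tau\in(2,3)$, then $\eta_i=O((d_i/n)^{\tau-2})$, so $\xi\to0$ for $\tau>2+1/\sqrt2$. These cases include the ranges in which $|\cG|$ was found in \cite{McK}, \cite{Jan} and \cite[Theorems 1--3]{GW}.
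\end{remark}

When $\xi\not\to0$, we can still eliminate the connectivity constraint without loss. Let $\chi\in\{0,1\}$ be the parity of $k$, and let $\hat\dd$ be $\dd$ with $2\chi$ further vertices of degree one. For a set $U$ of vertices of $\hat\dd$, let $e(U)$ be half its total degree. Let $g(U)$ be the number of simple graphs on $U$ with the degrees prescribed by $\hat\dd$, with $g(\varnothing)=1$.

\begin{theorem}[A sharp formula without a second moment]\label{t:red}
Under Condition \ref{c:main}, and hence under Condition \ref{c:bdh},
\[
|\cG\conn|=(1+o(1))\,\frac{(1-\lambda)\e^{\lambda+\lambda^2/2}}{2(2mw)^\chi}\sum_{U\colon e(U)\in\mathbb Z}(-1)^{e(U)-|U|}g(U)g(U^c).
\]
\end{theorem}

We now return to the setting of \cite{BDH}. The correction to $\e^{-K_n}$ turns out to be bounded precisely when the second moment is.

\begin{corollary}[The role of the second moment]\label{c:dich}
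Assume Condition \ref{c:bdh}.
\begin{enumerate}
\item[(a)] If $\sum_i d_i^2=O(n)$, then
\[
\frac{|\cG\conn|}{|\cG|}=(1+o(1))\,(1-\lambda)\sqrt{\frac m{2\sigma^2}}\;\e^{\lambda/2+\lambda^2/4+\Lambda_0-\Lambda}\;\e^{-K_n},
\]
and the factor in front of $\e^{-K_n}$ is bounded away from $0$ and $\infty$.
\item[(b)] If $\sum_i d_i^2/n\to\infty$, then $\log(|\cG\conn|/|\cG|)=-K_n+(1+o(1))(\Lambda_0-\Lambda)$. Here $\Lambda_0-\Lambda=o(n)$, and $\Lambda_0-\Lambda\ge c\sum_i d_i^2/n$ for large $n$, with $c$ depending on $(p_j)$.
\end{enumerate}
\end{corollary}

Part (a) shows that the polynomial corrections anticipated in \cite{BDH} do not occur, provided that the rate is evaluated at the empirical distribution. In part (b), a single vertex of suitable degree $o(n)$ makes $\Lambda_0-\Lambda$ exceed any prescribed $o(n)$ sequence. Thus the error term in \cite{BDH} cannot be reduced without changing the main term.

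\subsection{Overview of the proof}
The proof in \cite{BDH} realizes a connected graph as the giant of a larger graph. We keep the degree sequence and change the measure instead.

\head{Removing trees by parity.}
A connected graph of even excess $k$ has $2^{k+1}$ orientations in which all in-degrees are odd, and a tree has none. Weighting configurations by their number of such orientations therefore treats all connected ones equally, and discards those with a tree component. The total weight is one coefficient of a product of polynomials, and a one-dimensional local limit theorem evaluates it.

\head{Removing cycles.}
Under the weighted measure, unicyclic components are essentially the only obstacle to connectivity. Given the degrees in the $2$-core, the probability that there are none is exactly the number of kernel edges divided by the number of core edges. This ratio concentrates around $1-\lambda$.

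\head{Imposing simplicity.}
Given the in-degrees, the weighted model is a uniform matching of heads to tails, to which switchings apply. Simplicity has probability $\e^{-o(k)}$, so our concentration bounds survive the conditioning.

\smallskip
The parity criterion for orientations is classical (see, e.g., \cite{CJPX}), and the same polynomials occur in the enumeration of one-face maps \cite{GS}. We are not aware of an earlier use of either for counting connected graphs. The core--kernel decomposition follows \cite{Wri,PW}, and exploring by independent labels is in the spirit of \cite{JL}. Section \ref{s:simple} adapts switching arguments of \cite{McK,GW,GO}, and the expression $\Lambda_0$ is due to Janson \cite{Jan}.

\subsection{Discussion and open problems}\

\head{Very heavy tails.}
When $\xi\not\to0$, Theorem \ref{t:red} is sharp but not in closed form, while Theorem \ref{t:main} is in closed form but not sharp. We do not have a formula with both properties under Condition \ref{c:bdh} alone. To our knowledge, none is known in that generality even for $|\cG|$.

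\head{Bounded excess.}
For bounded $k$, Theorem \ref{t:cm} gives only the order of magnitude. The constant is known under a second-moment assumption \cite{BS}, and it would be interesting to describe it in general.

\head{Sampling.}
In the setting of Corollary \ref{c:dich}(a), the proof yields an exact sampler. Draw from the weighted measure, which takes $O(\sqrt n)$ linear-time attempts on average by Lemma \ref{l:heads}(b). Restart unless the outcome is connected and simple. For odd $k$, also glue the two extra leaves into an edge, require simplicity, and accept with probability $k/b$, where $b\ge k$ is the number of edges on cycles. By Section \ref{s:cores}, a round succeeds with probability bounded away from $0$. The expected cost is $O(n^{3/2})$ arithmetic operations, compared with the subexponential bound in \cite{BDH}.

\head{Organisation of this paper.}
Section \ref{s:odd} introduces the weighted measure, and Section \ref{s:cm} proves Theorem \ref{t:cm}. Section \ref{s:simple} estimates the probability of simplicity. Section \ref{s:cores} proves Theorems \ref{t:main} and \ref{t:red}, and Section \ref{s:cor} proves Corollary \ref{c:dich}.

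\section{The configuration model and its odd orientations}\label{s:odd}

We work with configurations of $\hat\dd$. These have $\hat m=m+\chi$ edges and even excess $k-\chi$. The $2\chi$ added vertices are called {\em terminals}, and sums over $i$ run over $[n]$. An {\em orientation} declares one half-edge of each edge a {\em head} and the other a {\em tail}. It is {\em odd} if every vertex has an odd number of heads. Define
\[
\omega(G)=\prod_{H\text{ component of }G}\big(1+(-1)^{|E(H)|-|V(H)|}\big),\qquad \Omega=\sum_G\omega(G).
\]

\begin{lemma}[Counting odd orientations]\label{l:odd}
A configuration $G$ of $\hat\dd$ has $2^{k-\chi}\omega(G)$ odd orientations.
\end{lemma}

\begin{proof}
Consider a component with $e$ edges and $v$ vertices. Counting heads shows that $e\equiv v\pmod 2$ is necessary. If this holds, orient the $e-v+1$ edges outside a rooted spanning tree arbitrarily. The tree edges are then forced, from the leaves inwards, and the condition at the root follows by parity. Now multiply over the components.
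\end{proof}

Let $\QQ$ be the uniform measure on configurations with an odd orientation, so that $G$ has probability $\omega(G)/\Omega$. Under $\QQ$, given which half-edges are heads, the heads are matched to the tails uniformly.

To describe the numbers of heads, let
\[
P_d(w)=\sum_{a\text{ odd}}\binom da w^a=\frac{(1+w)^d-(1-w)^d}2=dw\prod_{1\le j<d/2}\big(1+w^2\cot^2(\pi j/d)\big).
\]
The product follows by locating the zeros. Under $\PP$, let $A_1,\dots,A_n$ be independent, with $\PP(A_i=a)=\binom{d_i}aw^a/P_{d_i}(w)$ for odd $a$. The product formula lets us write
\begin{equation}\label{e:bern}
A_i=1+2\sum_{1\le j<d_i/2}I_{ij},\qquad \PP(I_{ij}=1)=\frac{w^2}{w^2+\tan^2(\pi j/d_i)},
\end{equation}
with independent indicators $I_{ij}$. Put $S=\sum_{i,j}I_{ij}$. Each terminal carries one head, so $[n]$ carries $m-\chi$ heads. Thus, under $\QQ$, the numbers of heads have the law of $(A_i)$ conditioned on $S=\lfloor k/2\rfloor$.

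\begin{lemma}[The numbers of heads]\label{l:heads}\
\begin{enumerate}
\item[(a)] Equation \eqref{e:beta} has a unique solution in $[0,1)$. For it, $\sum_i\EE A_i=m$, $\EE A_i-1\le wd_i$, and $\sum_i\Var A_i=\sigma^2\asymp k$.
\item[(b)] $\PP(S=\lfloor k/2\rfloor)=\sqrt{2/\pi}\,\sigma^{-1}\e^{O(k^{-1/2})}$.
\item[(c)] If the conditional probability of an event $\mathcal E$ given $(I_{ij})$ is monotone in $(I_{ij})$, then $\PP(\mathcal E\mid S=\lfloor k/2\rfloor)\le C\,\PP(\mathcal E)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For any $w\in(0,1]$ and $\beta=(1-w)/(1+w)$,
\[
\EE A_i=\frac{wP_{d_i}'(w)}{P_{d_i}(w)}=\frac{d_i}2\Big(1-\frac{\beta-\beta^{d_i-1}}{1-\beta^{d_i}}\Big).
\]
So \eqref{e:beta} says that $\sum_i\EE A_i=m$. By \eqref{e:bern}, this sum increases strictly and continuously from $n$ at $w=0$ to $m+n_1/2$ at $w=1$. This gives existence and uniqueness. Using $\tan x\ge x$ in \eqref{e:bern} and comparing with an integral gives $\EE A_i-1\le wd_i$. Computing $\Var A_i=w\,\partial_w\EE A_i$ gives the terms of \eqref{e:sigma}.

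Since $\EE S=k/2$, we have $\sigma^2=4\Var S\le2k$. For the lower bound, it suffices to show that $\Var A_i\ge c(\EE A_i-1)$. If $wd_i\le8$, this holds because $\PP(I_{ij}=1)\le64/(64+\pi^2)$. If $wd_i>8$, then $w\le1-\beta^2\le4w$ and $\beta\le\e^{-2w}$ show that the $i$th term of \eqref{e:sigma} is at least $wd_i/8$.

(b) A sum $S$ of independent indicators with variance $v$ is unimodal, and
\[
\sup_s\Big|\sqrt{2\pi v}\,\PP(S=s)-\e^{-(s-\EE S)^2/(2v)}\Big|\le C/\sqrt v;
\]
see \cite{Pit}. For large $k$, this gives (b). It also gives
\begin{equation}\label{e:two}
\PP(S\le\lfloor k/2\rfloor)\ge c,\qquad \PP(S\ge\lfloor k/2\rfloor)\ge c.
\end{equation}
For bounded $k$, \eqref{e:two} follows from Cantelli's inequality. By Markov's inequality, each of the two events then contains an atom of mass bounded below, and unimodality gives (b).

(c) By Efron's theorem \cite{Efr}, $\EE[f\mid S=s]$ is non-decreasing in $s$ when $f$ is a non-decreasing function of independent indicators with sum $S$. Combine this with \eqref{e:two}.
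\end{proof}

\begin{proposition}[The total weight]\label{p:total}
With $\kappa=(1-\lambda)(2mw)^{-\chi}$,
\[
\tfrac12\kappa\,\Omega=(2m-1)!!\,\Phi(\dd)\,\e^{O(k^{-1/2})}.
\]
\end{proposition}

\begin{proof}
Choosing the heads and then the matching, Lemma \ref{l:odd} gives
\[
2^{k-\chi}\Omega=\hat m!\,w^{\chi-m}\,\PP(S=\lfloor k/2\rfloor)\prod_iP_{d_i}(w).
\]
Here $w^{-m}\prod_iP_{d_i}(w)=2^{2m-n}\e^{-K_n}$. Now use Lemma \ref{l:heads}(b) and $(2m-1)!!=2^mm!\,(\pi m)^{-1/2}\e^{O(1/m)}$.
\end{proof}

\section{Proof: From odd orientations to connected configurations}\label{s:cm}

In this section, we prove Theorem \ref{t:cm}. We first reduce it to a statement about the core.

\head{Cores and frames.}
Consider the configurations of $\hat\dd$ in which every tree component contains two terminals. These include all configurations with $\omega>0$. Repeatedly deleting non-terminal vertices of degree one leaves the {\em core}. In the core, terminals have degree $1$, and every other vertex $i$ has degree $d_i^\circ\ge2$. The set of deleted edges is the {\em frame}. Given the frame, the core can be any pairing of the remaining half-edges. A configuration and its core have the same weight and the same number of components, and one is simple exactly when the other is.

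Core vertices of degree other than $2$ are {\em kernel vertices}. The core splits into cycle components and {\em chains}, which are paths or cycles between kernel vertices whose inner vertices have degree $2$. Let $M$ be the number of core edges, $E$ the number of chains, and $R$ the number of vertices in cycle components. The frame determines $M$ and $E$, and there are $M-E$ core vertices of degree $2$. We have $\sum_i(d_i^\circ-2)_+=2k$, and there are $E-k+\chi\ge1+2\chi$ kernel vertices. Hence
\begin{equation}\label{e:E}
\max\{3,k\}\le E\le4k.
\end{equation}

If $\chi=1$, then {\em gluing} means deleting the terminals and pairing their two partners. If $\chi=0$, gluing does nothing. For a given frame, let $N$ be the number of cores with $R=0$. Let $N^*$ be the number of cores for which gluing is defined and gives a connected configuration. All connected cores are counted by $N^*$, and $N^*\le N$. For $\chi=1$, a connected configuration of $\dd$ arises once for each core edge and each ordering of its two half-edges. Therefore
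\begin{equation}\label{e:glue}
|\cC\conn|=\sum_{\text{frames}}\gamma N^*,\qquad\text{where }\gamma=(2M-2)^{-\chi}.
\end{equation}

The main estimate of this section concerns $\Gamma=\gamma E/(\kappa M)$.

\begin{proposition}[The size of the core]\label{p:core}
We have $k\le(1-\lambda)mw\le3k$. For $\delta\in(0,1/2]$,
\begin{equation}\label{e:conc}
\QQ\Big(\Big|\frac M{mw}-1\Big|>\delta\ \text{ or }\ \Big|\frac E{(1-\lambda)mw}-1\Big|>\delta\Big)\le C\e^{-c\delta^2k}.
\end{equation}
Moreover, $\EE_\QQ\Gamma^{5/4}\le C$ and $\EE_\QQ\Gamma=\e^{O(k^{-1/2})}$.
\end{proposition}

Before proving it, we establish two lemmas for a fixed frame. Let $W_r$ be the total weight $\omega$ of the cores with $R=r$, and let $W=\sum_rW_r$. The frame has $\QQ$-probability $W/\Omega$.

\begin{lemma}[Cycle components]\label{l:cycles}
We have $W_0=WE/M$ and $\QQ(R\ge r\mid\text{frame})\le(1-E/M)^r$.
\end{lemma}

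\begin{proof}
Let $V_s$ be the total weight of the configurations without cycle components on the kernel vertices and $s$ specified vertices of degree $2$. Each cycle component contributes a factor $2$ to $\omega$, which we view as a choice of direction. So the configurations on $r$ vertices of degree $2$ have total weight $2^rr!$, corresponding to a choice of heads and a permutation. Hence
\begin{equation}\label{e:WV}
W_r=\binom{M-E}r2^rr!\,V_{M-E-r}.
\end{equation}
Subdividing an edge gives $V_s=2(E+s-1)V_{s-1}$, so $(M-r-1)W_{r+1}=(M-r-E)W_r$. Summing from $r$ onwards gives $(M-r)W_r=E\sum_{r'\ge r}W_{r'}$, which implies both claims.
\end{proof}

\begin{lemma}[The kernel is connected]\label{l:kernel}
We have $N^*=\frac12W_0\,\e^{O(1/k)}$ and $N\le CW_0$.
\end{lemma}

\begin{proof}
Call a non-empty proper set $U$ of kernel vertices {\em closed} if no chain leaves it. Let $D$ be the number of pairs consisting of a core with $R=0$ and a closed set. A core with $s$ components has $2^s-2$ closed sets, and has weight $2$ if $s=1$. Hence $|W_0-2N|\le D$ and $N-N^*\le D/2$.

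For a uniform core with $R=0$, the chains pair the $2E$ kernel half-edges uniformly. A set of total degree $2a$ is thus closed with probability $\binom Ea/\binom{2E}{2a}\le\binom Ea^{-1}$. By taking complements, it suffices to consider $a\le E/2$. Such a set contains at most $2a/3$ of the at most $2E/3$ non-terminal kernel vertices. With $h(x)=-x\log x-(1-x)\log(1-x)$, the number $u_a$ of such sets therefore satisfies
\begin{equation}\label{e:ua}
u_a\le4\e^{2Eh(a/E)/3}\le4(\e E/a)^{2a/3}.
\end{equation}
Since $\binom Ea\ge\e^{Eh(a/E)}/\sqrt{8a}$, we obtain
\begin{equation}\label{e:ub}
u_a\binom Ea^{-1}\le12\sqrt a\,(a/E)^{a/3}.
\end{equation}
Summing \eqref{e:ub} over $a\ge3$, and using $u_1\le1$ and $u_2=O(E)$, gives $D=O(N/k)$. This proves the lemma for large $k$.

For bounded $k$, there are finitely many kernel degree sequences. Each has a connected pairing, because $E$ is at least the number of kernel vertices. So a proportion at least $c$ of the $N$ cores is connected, and $N^*\asymp N\asymp W_0$.
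\end{proof}

\begin{proof}[Proof of Proposition \ref{p:core}]
{\em Step 1: Exploring the core.}
Given the heads, assign independent uniform labels in $[0,1]$ to the tails. Initially, the terminals and the vertices with at least three heads are discovered, and their heads are placed in a queue. Repeatedly match the first head in the queue to the unmatched tail with the smallest label. If the vertex of this tail is undiscovered, discover it and queue its unique head. Suppose that the queue empties after $M_0$ steps, with last label $T$. Match the remaining half-edges uniformly. The resulting matching is uniform.

In the explored graph, all non-terminal vertices have degree at least $2$, and every component contains a kernel vertex. Every unexplored edge has its head at an undiscovered vertex, and each such vertex has exactly one head. So the unexplored edges form pendant trees and separate unicyclic components. Hence the explored graph is the union of the chains, every chain is directed from one end to the other, and $M=M_0+R$.

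Let $Z_i(t)$ be $A_i$ plus the number of tails at $i$ with label at most $t$. Define $F_s(t)=\sum_if_s(Z_i(t))$, where
\[
f_1(z)=(z-2)_+,\qquad f_2(z)=z\mathbf 1_{\{z\ge2\}},\qquad f_3(z)=z\mathbf 1_{\{z\ge3\}}.
\]
Since $\sum_i(A_i-1)=k-\chi$, the queue length after using the labels up to $t\le T$ is
\[
2\chi+\sum_i(2A_i-Z_i(t))\mathbf 1_{\{Z_i(t)\ge2\}}=2k-F_1(t).
\]
Therefore
\begin{equation}\label{e:T}
T=\min\{t\colon F_1(t)\ge2k\},\qquad 2M_0=2\chi+F_2(T),\qquad 2E=2\chi+F_3(T).
\end{equation}

{\em Step 2: Means.}
Let $\mu_s(t)=\EE F_s(t)$ under the product measure $\PP$. The generating function of $Z_i(w)$ is
\[
\frac{(1-w+2wz)^{d_i}-(1-w)^{d_i}}{2P_{d_i}(w)}=\frac{(\beta+(1-\beta)z)^{d_i}-\beta^{d_i}}{1-\beta^{d_i}}.
\]
By \eqref{e:beta}, the sums over $i$ of $\EE Z_i(w)$, $\PP(Z_i(w)=1)$ and $2\PP(Z_i(w)=2)$ are $(1-\beta)L$, $\beta(1-\beta)L$ and $(1-\beta)^2L\lambda$. As $(1-\beta)^2L=2mw$, this gives
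\[
\mu_1(w)=2k,\qquad \mu_2(w)=2mw,\qquad \mu_3(w)=2(1-\lambda)mw.
\]
The first claim of the proposition follows from $f_1\le f_3\le3f_1$.

Since $f_1$ is convex, so is $\mu_1$, and $\mu_1(0)\le k$. Thus
\begin{equation}\label{e:convex}
\mu_1(\theta w)\le(1+\theta)k\quad(0\le\theta\le1),\qquad \mu_1(\theta w)\ge(1+\theta)k\quad(1\le\theta\le1/w).
\end{equation}
For $\theta\le1$ and $s=2,3$, the variable $Z_i(\theta t)$ dominates $\mathrm{Bin}(Z_i(t),\theta)$, and $\EE f_s(\mathrm{Bin}(z,\theta))\ge\theta^3f_s(z)$. Hence
\begin{equation}\label{e:thin}
\theta^3\mu_s(t)\le\mu_s(\theta t)\le\mu_s(t).
\end{equation}

{\em Step 3: Concentration.}
Under $\PP$, the variable $Z_i(t)-1$ is a sum of independent $\{0,1,2\}$-valued variables. There is one for each $j$ in \eqref{e:bern}, which equals $2$ if $I_{ij}=1$ and is $\mathrm{Bin}(2,t)$ otherwise. If $d_i$ is even, there is one more with law $\mathrm{Bin}(1,t)$. Setting one variable to $0$ lowers $F_s(t)$ by at most $4$, and at most $2F_s(t)$ of the variables have any such effect. A non-negative function $F$ of independent variables with these two properties is self-bounding, and satisfies $\PP(|F-\EE F|\ge x)\le2\exp(-cx^2/(\EE F+x))$ \cite{MR}. Applying Lemma \ref{l:heads}(c) to each tail, we get
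\begin{equation}\label{e:sb}
\QQ(|F_s(t)-\mu_s(t)|\ge x)\le C\exp\big(-cx^2/(\mu_s(t)+x)\big).
\end{equation}

Put $t_-=(1-\delta)w$ and $t_+=\min\{1,(1+\delta)w\}$. By \eqref{e:T}--\eqref{e:sb} and Lemma \ref{l:cycles}, outside an event of probability $C\e^{-c\delta^2k}$,
\begin{equation}\label{e:Tconc}
t_-\le T\le t_+,\qquad F_s(t_\pm)=(1+O(\delta))\mu_s(w)\quad(s=2,3),\qquad R\le\delta M.
\end{equation}
The $F_s$ are monotone in $t$. So \eqref{e:conc} follows after rescaling $\delta$; it is trivial for $\delta\le k^{-1/2}$.

{\em Step 4: Moments.}
Each chain has exactly one tail at a kernel vertex. If $T\le\theta w$ with $\theta\le1$, then at least $\max\{3,k\}$ tails at vertices with $Z_i(w)\ge3$ thus have label at most $\theta w$. There are at most $F_3(w)$ tails at such vertices with label at most $w$, and their labels are conditionally uniform on $[0,w]$. Counting triples and using \eqref{e:sb} gives
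\[
\QQ(T\le\theta w)\le C\theta^3k^{-3}\,\EE_\QQ F_3(w)^3\le C\theta^3.
\]
Now $M_0$ depends only on the heads and the relative order of the labels, and $T$ is the $M_0$th smallest label. So $\EE_\QQ[T\mid M_0]=M_0/(\hat m+1)$, and Jensen's inequality gives
\[
\EE_\QQ(mw/M)^{5/2}\le\EE_\QQ(w/T)^{5/2}\le C.
\]
By \eqref{e:E} and Step 2, $\Gamma\asymp(mw/M)^{1+\chi}$. Hence $\EE_\QQ\Gamma^{5/4}\le C$. Together with \eqref{e:conc} and H\"older's inequality, this gives $\EE_\QQ|\Gamma-1|=O(k^{-1/2})$.

It remains to show that $\EE_\QQ\Gamma\ge c$ for bounded $k$. Take $t=\min\{1,\theta w\}$ for a large constant $\theta$. By \eqref{e:convex}--\eqref{e:sb}, with probability at least $3/4$ we have $T\le t$ and $F_2(t)\le Cmw$. Also, $\QQ(R\ge M/2)\le\e^{-3/2}<1/4$ by Lemma \ref{l:cycles}. So $M\le Cmw$ with probability at least $1/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:cm}]
By \eqref{e:glue} and Lemmas \ref{l:cycles} and \ref{l:kernel},
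\[
|\cC\conn|=\tfrac12\e^{O(1/k)}\sum_{\text{frames}}\gamma\,\frac EM\,W=\tfrac12\e^{O(1/k)}\,\kappa\,\Omega\,\EE_\QQ\Gamma.
\]
Apply Propositions \ref{p:total} and \ref{p:core}.
\end{proof}

\section{Proof: The probability of simplicity}\label{s:simple}

Write $\eta=\max_i\eta_i$, $\bar\eta=m^{-1}\sum_id_i\eta_i$, $z_{ij}=d_id_j/m$ and $\delta_{ij}=(d_i+d_j)/m$. We will use the immediate bounds
\[
d_i/m\le\eta_i,\qquad \bar\eta\le2\eta,\qquad m\bar\eta^2\le2\xi,\qquad \sum_j\min\{z_{ij},z_{ij}^2\}=d_i\eta_i.
\]
All but $\Delta$ vertices have degree at most $J(\dd)/\Delta$, so $\eta\le3J(\dd)/m$. Splitting the vertices at degree $\sqrt\eta\,m/\Delta$ gives a converse. Thus
\begin{equation}\label{e:etaJ}
\eta\le\sqrt\xi,\qquad \eta\le3J(\dd)/m,\qquad J(\dd)\le2m\sqrt\eta\quad\text{if }\eta\le1.
\end{equation}
In particular, $\eta\to0$ under Condition \ref{c:main}. In this section, we assume that $\eta$ is below a small absolute constant.

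\begin{proposition}[Probability of simplicity]\label{p:simple}
We have $\QQ(\simple)\ge\e^{-C(1+k\eta)}$, and
\[
\QQ(\simple)=\e^{-\lambda/2-\lambda^2/4-\Lambda+O(\xi+\sqrt\xi)},\qquad |\cS|/|\cC|=\e^{-\Lambda_0+O(\xi+\sqrt\xi)}.
\]
\end{proposition}

We first condition on the heads. For integers $0\le a_i\le d_i$ and $b_i=d_i-a_i$, define
\begin{gather*}
x_{ij}=\frac{a_ib_j+b_ia_j}m,\qquad y_{ij}=\frac{(a_i)_2(b_j)_2+2a_ib_ia_jb_j+(b_i)_2(a_j)_2}{m^2},\\
\Psi(a)=\sum_i\frac{a_ib_i}m+\sum_{i<j}\phi(y_{ij}).
\end{gather*}
Here $mx_{ij}$ counts the head--tail pairs joining $i$ and $j$, and $m^2y_{ij}$ counts ordered pairs of disjoint ones. Consequently,
\begin{equation}\label{e:xy}
x_{ij}-\delta_{ij}\le\sqrt{y_{ij}}\le x_{ij}\le z_{ij}.
\end{equation}

\begin{lemma}[Simplicity given the heads]\label{l:switch}
Declare half of the half-edges of $\dd$ or of $\hat\dd$ to be heads, with $a_i$ heads at $i$, and match heads to tails uniformly. The result is simple with probability
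\[
\exp\big(-\Psi(a)+O(\min\{\xi,\eta\Psi(a)\})\big).
\]
Given simplicity, any $r\le3$ specified head--tail pairs are all present with probability at most $(2/m)^r$.
\end{lemma}

\begin{proof}
We impose constraints one at a time. First we forbid loops at each vertex, and then we forbid multiple edges between each pair of vertices. Suppose that the next constraint concerns $i$ and $j$, where possibly $i=j$. Call a matching {\em allowed} if it satisfies the earlier constraints. For a set $H$ of disjoint head--tail pairs joining $i$ and $j$, let $\mathcal N(H)$ be the set of allowed matchings whose set of $ij$-edges is $H$. Put $\varepsilon=\eta_i+\eta_j+\bar\eta$.

A {\em swap} replaces edges $u\to v$ and $x\to y$ by $u\to y$ and $x\to v$. It keeps a matching allowed if neither $x$ nor $y$ equals or is adjacent to $u$ or $v$. Indeed, the two new edges can then be parallel only if both old edges are loops, in which case no pair has been constrained yet.

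{\em A crude bound.}
Let $F$ be a set of at most three pairs that do not join $i$ and $j$, and let $e\in F$. In a matching of $\mathcal N(H)$ that contains $F$, swap $e$ with an edge outside $F$ that avoids $i$, $j$, the ends of $e$ and the neighbours of those ends. By \eqref{e:etaJ}, there are at least $m/2$ choices. The result lies in $\mathcal N(H)$, contains $F\setminus\{e\}$, and determines the original matching and the choice. By induction, the proportion of $\mathcal N(H)$ that contains $F$ is at most $(2/m)^{|F|}$. The same argument applies to the set of simple matchings, which proves the last claim of the lemma.

{\em Adding one edge.}
Let $e$ be a head--tail pair joining $i$ and $j$ that is disjoint from $H$. We claim that
\begin{equation}\label{e:ratio}
|\mathcal N(H\cup\{e\})|=(1+O(\varepsilon))\,|\mathcal N(H)|/m.
\end{equation}
We count the swaps of $e$ that lead from $\mathcal N(H\cup\{e\})$ to $\mathcal N(H)$. From a matching in the first set, any edge that avoids $i$, $j$ and their neighbours can be used. By the crude bound, a vertex $y\notin\{i,j\}$ is adjacent to $i$ with probability at most $\min\{1,2z_{iy}\}$, and likewise for $j$. So the average number of swaps is $m(1+O(\varepsilon))$.

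A matching in the second set arises from at most one swap. Let $x$ and $y$ be the vertices matched to the two half-edges of $e$. The matching does arise if $x$ and $y$ are distinct, non-adjacent and outside $\{i,j\}$. By the crude bound, this fails with probability
\[
O\Big(\delta_{ij}+\sum_x\frac{d_x^2}{m^2}+\sum_{x,y}\frac{d_xd_y}{m^2}\min\{1,z_{xy}\}\Big)=O(\varepsilon).
\]
This proves \eqref{e:ratio}. In particular, $\mathcal N(\varnothing)$ is non-empty.

{\em Summing over multiplicities.}
Let $q_r=\sum_{|H|=r}|\mathcal N(H)|/|\mathcal N(\varnothing)|$. Suppose first that $i\ne j$, and put $u=\sqrt{y_{ij}}$. A set $H$ of size $r$ has $m(x_{ij}+O(r\delta_{ij}))$ extensions by one edge. By \eqref{e:xy} and \eqref{e:ratio}, we have $1+q_1=(1+O(\varepsilon))(1+u)$ and $2q_2=(1+O(\varepsilon))u^2$, while
\begin{equation}\label{e:rec}
(r+1)q_{r+1}=\big(u+O(\varepsilon(u+r))\big)q_r\qquad(r\ge2).
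\end{equation}
For $f(s)=\sum_{r\ge2}q_rs^r$ and $s\in[0,1]$, this gives $f'=(1+O(\varepsilon))u(us+f)$. So $G(s)=1+us+f(s)$ satisfies
\[
(\log G)'=u+O\big(\varepsilon u(1-1/G)\big).
\]
It follows that $\log G\le2u$, and then that $\log G(1)=u+O(\varepsilon\min\{u,u^2\})$. Since $\phi(u^2)\asymp\min\{u,u^2\}$, we obtain $\log(1+f(1)/(1+u))=(1+O(\varepsilon))\phi(y_{ij})$. An allowed matching therefore satisfies the new constraint with probability
\[
\Big(1+\frac{f(1)}{1+q_1}\Big)^{-1}=\e^{-(1+O(\varepsilon))\phi(y_{ij})}.
\]

If $i=j$, then \eqref{e:rec} holds for all $r\ge0$ with $u=a_ib_i/m$. Now $G(s)=\sum_rq_rs^r$ satisfies $G'=(1+O(\varepsilon))uG$, and the probability is $1/G(1)=\e^{-(1+O(\varepsilon))u}$.

Multiply these probabilities over all constraints. The error in the exponent is $O(\eta\Psi(a))$. By \eqref{e:xy}, it is also $O(\sum_i(\eta_i+\bar\eta)d_i\eta_i)=O(\xi)$.
\end{proof}

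\begin{proof}[Proof of Proposition \ref{p:simple}]
{\em Step 1: A Lipschitz bound.}
Increasing $a_i$ by one changes $y_{ij}$ by at most $2d_jx_{ij}/m$. By concavity and $\phi(y)\le y/(1+\sqrt y)$, we have $|\phi(y)-\phi(y')|\le|y-y'|/(1+\sqrt y)$. With \eqref{e:xy}, this shows that $\phi(y_{ij})$ changes by at most $2(d_j/m)\min\{1,z_{ij}\}$. Hence $\Psi$ changes by at most $3\eta_i$. Since $\Psi(1,\dots,1)\le4$, it follows that
\begin{equation}\label{e:psimax}
\Psi(A)\le4+3k\eta\qquad\QQ\text{-almost surely}.
\end{equation}
Lemma \ref{l:switch} now gives the lower bound on $\QQ(\simple)$.

{\em Step 2: Concentration.}
Both $X=3\sum_i\eta_iA_i$ and $\Psi(A)+X$ are non-decreasing in each $I_{ij}$, with increments at most $12\eta_i$. There are at most $d_i$ indicators for vertex $i$. The bounded differences inequality \cite[Theorem 6.2]{BLM} and Lemma \ref{l:heads}(c), applied to both functions, give
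\[
\QQ(|\Psi(A)-\EE\Psi(A)|\ge s)\le C\e^{-cs^2/\xi},
\]
where $\EE$ refers to $\PP$. Integrating gives $\EE_\QQ\e^{|\Psi(A)-\EE\Psi(A)|}\le\e^{O(\xi+\sqrt\xi)}$. By Lemma \ref{l:switch}, it follows that $\QQ(\simple)=\exp(-\EE\Psi(A)+O(\xi+\sqrt\xi))$.

{\em Step 3: The mean.}
Write $B_i=d_i-A_i$. Differentiating the generating function of $(A_i,B_i)$ gives
\[
\EE(A_i)_2=\frac{mw}2(\nu_i-\lambda_i),\qquad \EE(B_i)_2=\frac m{2w}(\nu_i-\lambda_i),\qquad \EE A_iB_i=\frac m2(\nu_i+\lambda_i).
\]
Thus $\EE y_{ij}=\nu_i\nu_j+\lambda_i\lambda_j$. Put $u=\sqrt{y_{ij}}$ and $v=\sqrt{\EE y_{ij}}$, which are both at most $z_{ij}$. Then
\[
0\le\phi(v^2)+\phi'(v^2)(u^2-v^2)-\phi(u^2)=\int_v^u\frac{s(s-v)}{(1+s)(1+v)}\,ds\le\min\{1,z_{ij}\}(u-v)^2.
\]
Furthermore,
\[
\EE(u-v)^2\le2\Var u\le4\Var x_{ij}+4\EE(x_{ij}-u)^2=O(\delta_{ij}z_{ij}),
\]
by the Efron--Stein inequality and \eqref{e:xy}. Replacing each $\EE\phi(y_{ij})$ by $\phi(\EE y_{ij})$ therefore costs $O(\sum_{i,j}\delta_{ij}\min\{z_{ij},z_{ij}^2\})=O(\xi)$.

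Next, $(d-1)(1-\beta)\beta^{d-2}\le1-\beta^d$ for $d\ge2$, so $\lambda_i\le d_i/m$. Also, $\phi'(y)=\frac12+O(\min\{1,\sqrt y\})$. Hence
\[
\sum_{i<j}\phi(\nu_i\nu_j+\lambda_i\lambda_j)=\sum_{i<j}\phi(\nu_i\nu_j)+\frac{\lambda^2}4+O(\eta).
\]
Altogether, $\EE\Psi(A)=\lambda/2+\lambda^2/4+\Lambda+O(\xi+\sqrt\xi)$, as required.

{\em Step 4: The unweighted model.}
Orient a uniform element of $\cC$ uniformly at random. The numbers of heads are then independent $\mathrm{Bin}(d_i,1/2)$ variables conditioned on their sum being $m$. The analogue of Lemma \ref{l:heads}(c) holds by symmetry and Efron's theorem. The three moments in Step 3 now all equal $m\nu_i^0/2$. So Steps 2 and 3 apply with $\nu_i^0$ in place of $\nu_i$ and $0$ in place of $\lambda_i$.
\end{proof}

\section{Proof: Connectivity under the simplicity constraint}\label{s:cores}

Throughout this section, we assume Condition \ref{c:main} and take $n$ large. By Proposition \ref{p:simple},
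\begin{equation}\label{e:subexp}
\QQ(\simple)\ge\e^{-o(k)}.
\end{equation}
Our aim is the following proposition, which implies both remaining theorems.

\begin{proposition}[Connected simple configurations]\label{p:sc}
We have
\[
|\cS\conn|=(1+o(1))\,\tfrac12\kappa\,\e^{\lambda+\lambda^2/2}\,\Omega\,\QQ(\simple).
\]
\end{proposition}

We need simple versions of Lemmas \ref{l:cycles} and \ref{l:kernel}. Let $Y$ be the number of inner vertices of chains that lie on a triangle. When the chains form a simple graph, each chain has at most two such vertices, so $Y\le2E$. Let $\mathcal B$ be the event that $\chi=1$ and the terminals are within distance $3$.

\begin{lemma}[Short cycles and short paths]\label{l:Y}
We have $\EE_\QQ[Y\mid\simple]=o(k)$ and $\QQ(\mathcal B\mid\simple)=o(1)$.
\end{lemma}

\begin{proof}
Condition on the heads, and use the last claim of Lemma \ref{l:switch}. A vertex $v$ counted by $Y$ has one head, and lies on a path $i\to v\to j$ with $i$ adjacent to $j$. The expected number of such paths with $a_j\ge3$ is at most
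\[
C\sum_{j\colon a_j\ge3}\sum_{i,v}\frac{b_i}m\,\frac{b_va_j}m\min\{1,z_{ij}\}\le C\sum_{j\colon a_j\ge3}a_j\eta_j\le Ck\eta.
\]
If $a_j=1$, then the third edge is $j\to i$. These paths contribute at most $C\sum_{i,j,v}b_ib_vb_ja_i/m^3\le C\Psi(a)$, which is $o(k)$ by \eqref{e:psimax}. Finally, on $\mathcal B$ the neighbours of the terminals are equal or adjacent, which has probability $O(\bar\eta)$.
\end{proof}

\head{Cycle components.}
Fix a frame. Let $\overline W$, $\overline Y$ and $\overline B$ be the sums of $\omega$, $\omega Y$ and $\omega\mathbf 1_{\mathcal B}$ over the simple cores. Let $W_r'$, $Y_r'$ and $B_r'$ be the same sums over the cores with $R=r$ whose chains form a simple graph, with no restriction on the cycle components.

\begin{lemma}[Cycle components in simple cores]\label{l:scycles}
With $x=(M-E)/(M-1)$,
\[
W_0'=(1+O(1/k))\,\frac EM\,\e^{x+x^2/2}\big(\overline W+O(\overline Y/k)\big),\qquad B_0'\le C\,\frac EM\,\overline B.
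\]
\end{lemma}

\begin{proof}
Let $\rho_r$ be the proportion of permutations of $[r]$ without cycles of length $1$ or $2$. Then $\sum_r\rho_rx^r=\e^{-x-x^2/2}/(1-x)$, we have $\rho_0=1$, and $\rho_r\ge c$ for $r\ge3$. As in \eqref{e:WV}, $\overline W=\sum_r\rho_rW_r'$, and similarly for $\overline Y$ and $\overline B$.

Suppressing an inner vertex of a chain preserves simplicity exactly when that vertex is on no triangle. It also preserves $\mathcal B$. Repeating the computation in Lemma \ref{l:cycles} and using $Y\le2E$, we find
\begin{equation}\label{e:srec}
(M-r-1)W_{r+1}'=(M-r-E)W_r'-Y_r',\qquad (M-r-1)B_{r+1}'\ge(M-r-3E)B_r'.
\end{equation}
Summing over $r$ gives
\begin{equation}\label{e:ssum}
MW_0'=E\sum_rW_r'+\sum_rY_r',\qquad MB_0'\le3E\sum_rB_r'.
\end{equation}

Conversely, subdividing an edge preserves a given triangle, or a given path of length at most $3$, for all but three choices of the edge. Since $E\ge4$, the analogue of \eqref{e:WV} shows that $Y_r'$ and $B_r'$ are non-increasing in $r$. Hence $\sum_rY_r'\le C\overline Y$ and $\sum_rB_r'\le C\overline B$. This proves the second claim.

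By \eqref{e:srec}, $W_r'\le x^rW_0'$. By \eqref{e:ssum},
\[
\sum_{r\ge0}(x^rW_0'-W_r')=\Big(\frac{M-1}{E-1}-\frac ME\Big)W_0'+\frac1E\sum_rY_r'\le\frac{W_0'}{E(1-x)}+\frac{C\overline Y}E.
\]
Thus $\overline W=(1+O(1/k))W_0'\,\e^{-x-x^2/2}/(1-x)+O(\overline Y/k)$. Since $1-x=(1+O(1/k))E/M$, the first claim follows.
\end{proof}

\head{The kernel.}
Let $\dd^\circ$ be the degree sequence of the core. We first show that it inherits the sparsity of $\dd$.

\begin{lemma}[The core is sparse]\label{l:J}
We have $\QQ(J(\dd^\circ)>M/1024)\le C\e^{-ck}$.
\end{lemma}

\begin{proof}
Put $t=\min\{1,2w\}$ and $X_i=Z_i(t)-1-10wd_i$. Under $\PP$, the variable $Z_i(t)-1$ is a sum of independent $\{0,1,2\}$-valued variables, and has mean at most $3wd_i$. So $\EE\e^{Z_i(t)-1}\le\e^{10wd_i}$, and
\[
\EE[\e^{X_i};Z_i(t)>1]\le2\e^{-10wd_i}\,\EE[\e^{Z_i(t)-1}-1]\le20wd_i.
\]
Fix a small constant $\alpha>0$, and let $\ell=\log(80/\alpha)$. Then $\EE\exp(\sum_i(X_i-\ell)_+)\le\exp(40mw\e^{-\ell})=\e^{\alpha mw/2}$. Recall that $mw\ge k$. By Markov's inequality, Lemma \ref{l:heads}(c), \eqref{e:conc} and \eqref{e:Tconc}, outside an event of $\QQ$-probability $C\e^{-ck}$,
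\[
\sum_i(X_i-\ell)_+\le\alpha mw,\qquad T\le t,\qquad M\ge mw/2.
\]
In that case, $d_i^\circ\le\ell+2+10wd_i+(X_i-\ell)_+$ for all $i$. Thus $\max_id_i^\circ\le\min\{\Delta,2\alpha mw\}$ for large $n$, and
\[
J(\dd^\circ)\le2\alpha(\ell+2)mw+10wJ(\dd)+\alpha mw.
\]
This is at most $M/1024$ if $\alpha$ is small enough.
\end{proof}

For a fixed frame, let $N'$ be the number of simple cores with $R=0$. Let $D'$ be the number of pairs consisting of such a core and a closed set.

\begin{lemma}[The kernel of a simple core is connected]\label{l:skernel}
If $J(\dd^\circ)\le M/1024$, then $D'\le Ck^{-1/3}N'+C\e^{-ck}N$.
\end{lemma}

\begin{proof}
Again it suffices to consider closed sets $U$ of total degree $2a\le E$. By \eqref{e:ub}, those with $a>2^{-15}E$ contribute at most $C\e^{-ck}N$. So let $a\le2^{-15}E$. We distinguish two cases.

{\em Case 1: $M<128E$.} Then $J(\dd^\circ)\le E/8$.

{\em Case 2: $M\ge128E$.} In a uniform core with $R=0$, the chain lengths form a uniform composition of $M$ into $E$ parts. So $s<E$ given chains all have length at most $2$ with probability at most $(2E/M)^s$. A core has at most $2^E$ closed sets. Hence the cores with more than $E/2$ such short chains contribute at most $4^E(2E/M)^{E/2}N\le2^{-E}N$, and we discard them.

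Now take a simple core in which $U$ is closed. Order the half-edges, and read each chain from its smaller end. Process the $a$ chains inside $U$ in order, as follows. Let $uv$ be the first edge of the current chain. Choose an unused chain outside $U$, and let $xy$ be its first edge in Case 1 and its second edge in Case 2. Replace $uv$ and $xy$ by $uy$ and $xv$.

In Case 1, we require the chosen chain to contain no current neighbour of $u$ or $v$, which excludes at most $2J(\dd^\circ)\le E/4$ chains. In Case 2, we require it to have length at least $3$, so that $x$ and $y$ are inner vertices. In both cases there are at least $E/4$ choices at each step, and the core stays simple with $R=0$.

The procedure can be reversed given the final core, the set $U$, and the original pairing of the $2a$ kernel half-edges of $U$. Indeed, for a pair $h<h'$, the edge $uy$ is the edge at $h$. The edge $xv$ is the last edge (Case 1) or the second-to-last edge (Case 2) of the chain starting at $h'$. So $U$ is closed in at most $(2a-1)!!\,(4/E)^aN'\le(8a/E)^aN'$ of the cores considered. By \eqref{e:ua}, the sum over $U$ is at most
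\[
4N'\sum_{1\le a\le2^{-15}E}\big(16(a/E)^{1/3}\big)^a=O(k^{-1/3})N'.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:sc}]
For each frame, let $N^{**}$ be the number of cores for which gluing gives a connected simple configuration. As in \eqref{e:glue}, $|\cS\conn|=\sum_{\text{frames}}\gamma N^{**}$. We have $N^{**}\le N'$, and every connected simple core outside $\mathcal B$ is counted by $N^{**}$. Since also $|W_0'-2N'|\le D'$,
\begin{equation}\label{e:Nss}
N^{**}=\tfrac12W_0'+O(D'+B_0').
\end{equation}

Fix a small $\delta>0$. Call a frame {\em good} if it avoids the events in \eqref{e:conc} and Lemma \ref{l:J}, and {\em bad} otherwise. Then $\QQ(\text{bad})\le C\e^{-c\delta^2k}$. On a good frame, $\Gamma=1+O(\delta)$ and $x=\lambda+O(\delta)$. Moreover, Lemma \ref{l:skernel} and $2N'\le W_0'+D'$ give $D'\le Ck^{-1/3}W_0'+C\e^{-ck}N$. By \eqref{e:Nss} and Lemma \ref{l:scycles}, a good frame therefore satisfies
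\begin{equation}\label{e:good}
\gamma N^{**}=\tfrac12\kappa\,\e^{\lambda+\lambda^2/2}(1+O(\delta))\overline W+O\big(\kappa\overline Y/k+\kappa\overline B+\e^{-ck}\gamma N\big).
\end{equation}

Put $\overline\Omega=\Omega\,\QQ(\simple)$. By \eqref{e:subexp}, the sum of $\overline W$ over the good frames is $(1-o(1))\overline\Omega$. By Lemma \ref{l:Y}, the sum of $\overline Y/k+\overline B$ over all frames is $o(\overline\Omega)$. By Lemmas \ref{l:cycles} and \ref{l:kernel}, every frame satisfies $\gamma N^{**}\le\gamma N\le C\kappa\Gamma W$. So the bad frames and the last term of \eqref{e:good} contribute at most
\[
C\kappa\Omega\big(\EE_\QQ[\Gamma;\text{bad}]+\e^{-ck}\EE_\QQ\Gamma\big)\le C\kappa\Omega\,\e^{-c\delta^2k}=o(\kappa\overline\Omega),
\]
by H\"older's inequality, Proposition \ref{p:core} and \eqref{e:subexp}. Let $n\to\infty$ and then $\delta\searrow0$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{t:main} and \ref{t:red}]
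Divide the formula in Proposition \ref{p:sc} by $\prod_id_i!$. Substituting Propositions \ref{p:total} and \ref{p:simple} gives Theorem \ref{t:main}.

For Theorem \ref{t:red}, note that $\Omega\,\QQ(\simple)/\prod_id_i!$ is the sum of $\omega(G)$ over all simple graphs $G$ with degrees $\hat\dd$. Expanding the product that defines $\omega$ gives $\omega(G)=\sum_U(-1)^{e(U)-|U|}$, where $U$ ranges over the unions of components of $G$. Now exchange the two sums.
\end{proof}

\section{Proof: The role of the second moment}\label{s:cor}

In this section, we prove Corollary \ref{c:dich}. Constants may now depend on $(p_j)$, and on $\sup_n\sum_id_i^2/n$ in part (a).

\begin{proof}
Under Condition \ref{c:bdh}, we have $k\asymp m\asymp n$. By Lemma \ref{l:heads} and Proposition \ref{p:core}, $\sigma^2\asymp m$ and $1-\lambda\ge k/m$. So $\Phi(\dd)\asymp\e^{-K_n}$. Also, $\nu_i\le\nu_i^0$ for all $i$, so $0\le\Lambda\le\Lambda_0$.

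If $\sum_id_i^2=O(n)$, then $\Lambda_0=O(1)$ because $\phi(y)\le y/2$, and $\xi\to0$ by Remark \ref{r:xi}. Part (a) now follows from Theorem \ref{t:main}.

For part (b), note that $c\sum_id_i^2/n\le\Lambda_0\le m\bar\eta=o(n)$. By \eqref{e:beta}, $n_1/(1-\beta)\le\beta L$, so $\beta\ge n_1/(2m)\ge c$. Hence, for $d_i\ge3$,
\[
\frac{\nu_i}{\nu_i^0}\le\frac{1-\beta^2}{1-\beta^3}\le\theta
\]
for some constant $\theta<1$. Since $u\mapsto\phi(u^2)$ is convex, $\phi(\theta y)\le\sqrt\theta\,\phi(y)$. The terms of $\Lambda_0$ that involve only vertices of degree at most $2$ sum to at most $1$. Thus
\[
\Lambda_0-\Lambda\ge(1-\sqrt\theta)(\Lambda_0-1).
\]

It remains to show that $\xi=o(\Lambda_0)$. We have $\xi\le\eta\sum_{i,j}\min\{z_{ij},z_{ij}^2\}$. If $i\ne j$ and $d_i,d_j\ge2$, then $\sqrt{\nu_i^0\nu_j^0}\ge z_{ij}/4$, so the corresponding term is $O(\phi(\nu_i^0\nu_j^0))$. The other terms sum to $O(\sum_id_i^2/m)=O(\Lambda_0)$. Hence $\xi=O(\eta\Lambda_0)=o(\Lambda_0)$, and part (b) follows from Theorem \ref{t:main}.
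\end{proof}

\end{document}
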